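\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\RV}{\mathrm{RV}_\infty}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Long Memory and Universal Subdiffusion]
{Long Memory and Universal Subdiffusion in a Nonlinear Stochastic Volterra Differential Equation}
\author{Claude}
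\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60H20, 60F17, 60K37; Secondary: 45D05, 60G22, 82C31}
\keywords{Volterra integrodifferential equations, generalised Langevin equation, long memory, subdiffusion, random environment, homogenisation, fractional Brownian motion, Einstein relation, log--convexity, regular variation.}

\begin{abstract}
We study the generalised Langevin equation, in any dimension, with a potential which does not confine the solution and a memory kernel which is log--convex and regularly varying. We show that a non--constant stationary ergodic potential has no effect on the long run motion if and only if the kernel is not integrable. In that case the rescaled solution converges to a fractional Brownian motion, whose variance is the same as when the potential is absent. An almost sure version holds for deterministic potentials. Moreover, when the kernel has index in $(-1,0)$, the displacement caused by a constant force of any size is asymptotically that of the linear equation, for every smooth potential which is bounded together with its derivatives. This proves a universality which had been observed in simulations.
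\end{abstract}

\maketitle

\section{Introduction}

A particle in a viscoelastic medium, such as cytoplasm or a polymer melt, remembers its past, and its mean square displacement often grows like $t^\alpha$ with $\alpha<1$. The standard model for this \emph{subdiffusion} is the stochastic Volterra equation
\begin{equation}\label{eq.gle}
mX''(t)+\gamma X'(t)+\int_0^t\lambda(t-s)X'(s)\,ds=f-\nabla V(X(t))+N'(t),
\end{equation}
known as the generalised Langevin equation. Here $V$ is a potential on $\R^d$, $f$ is a constant force, and the Gaussian noise $N'$ has covariance $2\gamma\delta(t-s)+\lambda(|t-s|)$, as the fluctuation--dissipation relation requires. The equation has \emph{long memory} if $\lambda$ is not integrable.

Linear equations of this type are well understood. For $m=0$ and $\gamma=1$, the left--hand side of \eqref{eq.gle} is the critical Volterra operator studied by Appleby and Krol \cite{AK}. They showed that if $\lambda$ is log--convex and regularly varying with index $-\alpha\in(-1,0)$, then its resolvent obeys $r(t)\sim\sin(\pi\alpha)/(\pi t\lambda(t))$. From this they deduced exact long memory asymptotics for the equation driven by white noise. For the mean square displacement of \eqref{eq.gle} with $V=0$, see Kupferman \cite{Ku}, McKinley and Nguyen \cite{MN} and Didier and Nguyen \cite{DN}. These results rest on explicit representations of the solution, and it is natural to ask whether the exact rates survive a nonlinearity.

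With short memory, a periodic or random potential preserves the order of the displacement but changes the constant. For instance, if $d=1$, $m=0$ and $\lambda=0$, the diffusivity is divided by the product of the mean values of $e^V$ and $e^{-V}$. Invariance principles of this kind are due to Papanicolaou and Varadhan \cite{PV}, Kipnis and Varadhan \cite{KV} and De Masi et al.~\cite{DFGW}, among others. For periodic potentials they were extended to finite sums of exponential kernels by Ottobre and Pavliotis \cite{OP}, see also \cite{PSV}. The response to a force is then nonlinear, and the Einstein relation describes it only as $f\to0$ (cf.~Gantert et al.~\cite{GMP}).

For long memory a quite different picture has been proposed. Goychuk \cite{G09} found in simulations that the subdiffusion coefficient is eventually independent of the height of a periodic potential. Goychuk and H\"anggi \cite{GH} found the same for the mobility under a constant force, and similar observations for Gaussian potentials are in \cite{G18}. Related predictions for a quantum particle go back to Chen and Lebowitz \cite{CL}, and a static analogue for the discrete Gaussian chain at high temperature was proved by Garban \cite{Gar}. The rigorous work on \eqref{eq.gle} with power law memory by Glatt-Holtz et al.~\cite{GHMN} and Herzog et al.~\cite{HMN} concerns stationary solutions in a confining well. To our knowledge, no scaling limit has been proved for \eqref{eq.gle} with long memory and a non--constant periodic or stationary potential.

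Our first class of results concerns the case $f=0$. Let $X^0$ solve \eqref{eq.gle} with $V=0$ and the same noise. For every stationary ergodic potential with suitable moments, we show that $X-X^0$ is negligible in comparison with $X^0$. In particular, for $0<\alpha<1$,
\begin{equation}\label{eq.intro1}
\lim_{t\to\infty}\lambda(t)\,\E|X(t)|^2=2d\,\frac{\sin\pi\alpha}{\pi\alpha},
\end{equation}
and the rescaled path converges to fractional Brownian motion with Hurst index $\alpha/2$. No smallness or mixing is assumed, and $V$ may be unbounded. For a deterministic potential such that $e^{-V}$ has a mean value, attained at a polynomial rate, we obtain an almost sure approximation.

Our second class of results concerns arbitrary $f$. We show that
\begin{equation}\label{eq.intro2}
\lim_{t\to\infty}\lambda(t)X(t)=\frac{\sin\pi\alpha}{\pi\alpha}\,f\quad\text{almost surely}.
\end{equation}
Comparing \eqref{eq.intro1} and \eqref{eq.intro2}, the Einstein relation holds for forces of every size. For \eqref{eq.intro2} the potential need only satisfy a growth condition.

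To complete the picture, we show that if $\lambda$ is integrable, then every non--constant stationary potential strictly reduces the diffusivity. Long memory is therefore the exact condition for the potential to be invisible.

The proofs use Markovian approximations of \eqref{eq.gle}, with estimates which are uniform in their dimension. Several tools are classical: the environment seen from the particle \cite{KV,KLO}, the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}, the entropy inequality as used by Guo et al.~\cite{GPV}, and the transform estimates of Shea and Wainger \cite{SW}. The new ingredients are a Hardy--type inequality which follows from log--convexity (Lemma~\ref{lem.hardy}) and two relations, \eqref{eq.key} and \eqref{eq.key2}, which show that the force $\nabla V$ has little weight at low frequencies.

\section{Stochastic Volterra equations with a potential}

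\subsection{Mathematical Preliminaries}
We write $\RV(\beta)$ for the functions which vary regularly at infinity with index $\beta$, and refer to \cite{BGT} for Potter's bounds and Karamata's theorems. Convolution on $[0,\infty)$ is denoted by $*$, the Laplace transform by a hat, and the $L^p$ norm of a random variable by $\|\cdot\|_p$. The unit vectors of $\R^d$ are $e_i$. Constants $C$ may change from line to line.

Throughout, $m\in\{0,1\}$, $\gamma\ge0$ and $m+\gamma>0$. The conditions on the kernel are
\begin{enumerate}
\item[(C1)] $\lambda:(0,\infty)\to(0,\infty)$ is integrable on $(0,1)$, and $\lambda(t)\to0$ as $t\to\infty$;
\item[(C2)] $\log\lambda$ is convex;
\item[(C3)] $\lambda\in\RV(-\alpha)$ for some $\alpha\in(0,1]$, and $\int_0^\infty\lambda(s)\,ds=\infty$.
\end{enumerate}
These include the conditions of \cite{AK}, and they also allow $\lambda(0+)=\infty$ and $\alpha=1$. By (C1) and (C2), $\lambda$ is strictly decreasing and strictly convex. We put
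\[
\Lambda(t)=1+\int_0^t\lambda(s)\,ds,\qquad \sigma(t)=\sqrt{t/\Lambda(t)}.
\]
The function $\Lambda$ is concave. Under (C3), $\sigma\in\RV(\alpha/2)$.

For a smooth $V:\R^d\to\R$ let $\cV(x)=e^{|V(x)|}+\sum_{j=1}^3|\nabla^jV(x)|$. For deterministic potentials we use the conditions
\begin{enumerate}
\item[(V1)] $\cV(x)=O(|x|^\delta)$ as $|x|\to\infty$, for every $\delta>0$;
\item[(V2)] there are $c,\theta,C>0$ such that $\big|\int_B(e^{-V(x)}-c)\,dx\big|\le CL^{d-\theta}$ for all $L\ge1$ and all cubes $B\subset[-L,L]^d$ with sides parallel to the axes.
\end{enumerate}
For random potentials we use
\begin{enumerate}
\item[(R)] $V$ is a stationary ergodic random field with smooth paths, and $\sup_{|x|\le1}\cV(x)$ has finite moments of all orders.
\end{enumerate}
By the Borel--Cantelli lemma, (R) implies that (V1) holds almost surely. If $P$ is the law of $V$, let $Q$ be the probability measure with $dQ/dP$ proportional to $e^{-V(0)}$. It is the equilibrium law of the potential seen from the particle. \emph{Unless we say otherwise, a random potential is sampled from $Q$.}

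\subsection{The equation and its free solution}
Let $N$ be a continuous centred Gaussian process in $\R^d$ with stationary increments, $N(0)=0$, and independent coordinates of variance
\[
2\gamma t+2\int_0^t(t-s)\lambda(s)\,ds.
\]
Let $v_0$ be a standard normal vector, and let $V$, $v_0$ and $N$ be independent. We understand \eqref{eq.gle} in the integrated form
\begin{equation}\label{eq.main}
m(X'(t)-v_0)+\gamma X(t)+(\lambda*X)(t)=ft-G(t)+N(t),\qquad X(0)=0,
\end{equation}
where
\[
G(t)=\int_0^t\nabla V(X(s))\,ds.
\]
Starting the particle at $x_0$ means replacing $V$ by $V(x_0+\cdot)$. Under (V1), $\nabla V$ is locally Lipschitz and of sublinear growth. Hence \eqref{eq.main} has a unique global solution for each path of $N$. On bounded intervals it depends continuously on $(ft+N,\lambda)\in C\times L^1$ (cf.~\cite{GLS}).

If $m=0$, $\gamma=1$ and $\lambda(t)=\int_t^\infty k(s)\,ds$ with $k$ integrable, then \eqref{eq.main} reads
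\[
dX(t)=\Big(aX(t)+\int_0^tk(t-s)X(s)\,ds+f-\nabla V(X(t))\Big)dt+dN(t)
\]
with $a=-\int_0^\infty k(s)\,ds$. This is the critical equation of \cite{AK}, with the external forces and the coloured part of the noise added.

The \emph{free solution} $X^0$ is the solution of \eqref{eq.main} with $V=0$ and the same $f$, $v_0$ and $N$. The \emph{resolvent} $r$ is defined by
\[
mr'+\gamma r+\lambda*r=1,\qquad mr(0)=0.
\]
Setting $S(t)=2\int_0^tr(s)\,ds$, we have
\begin{equation}\label{eq.free}
X^0(t)=\tfrac12S(t)f+mr(t)v_0+\int_0^tr(t-s)\,dN(s).
\end{equation}
The variance of each coordinate of $X^0(t)$ has derivative $2r(mr'+\gamma r+\lambda*r)=2r$, so it equals $S(t)$. Finally, the difference $D=X-X^0$ satisfies
\begin{equation}\label{eq.D}
mD'+\gamma D+\lambda*D=-G,\qquad D(0)=0.
\end{equation}

\section{Long memory in the unforced equation}

\subsection{Asymptotic behaviour of the deterministic equation}
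Assume (C1)--(C3), and let $\psi(z)=mz+\gamma+\hat\lambda(z)$. The first lemma is a version of estimates in \cite{SW}.

\begin{lemma}\label{lem.symbol}
The function $\hat\lambda$ has a $C^1$ extension to $\{\Re z\ge0\}\setminus\{0\}$, on which
\[
|\hat\lambda(z)|+|z\hat\lambda'(z)|\le C\Lambda(1/|z|),\qquad
|\psi(z)|\ge C^{-1}\big(m|z|+\Lambda(1/|z|)\big).
\]
\end{lemma}
\begin{proof}
We have $\lambda(t)=\int(u-t)_+\,\mu(du)$, where $\mu=\lambda''$ charges every interval. Thus
\[
\hat\lambda(z)=\int u^2\tau(uz)\,\mu(du),\qquad \tau(z)=\int_0^1(1-s)e^{-zs}\,ds=\frac{e^{-z}-1+z}{z^2}.
\]
Now $|\tau(z)|+|z\tau'(z)|\le C\min(1,1/|z|)$, and $\int\min(u^2,uT)\,\mu(du)$ is comparable with $\int_0^T\lambda(s)\,ds$. This gives the extension and the upper bounds.

By symmetry let $\Im z\ge0$. Since $(1-s)_+e^{-s\Re z}$ is convex and decreasing, $\tau(z)$ is non--zero and lies in the closed fourth quadrant. As $\tau(z)\sim1/z$ at infinity, $|\tau(z)|\ge C^{-1}\min(1,1/|z|)$. Therefore $|\hat\lambda(z)|\ge C^{-1}\int_0^{1/|z|}\lambda(s)\,ds$, which tends to infinity as $z\to0$. This proves the lower bound for small $|z|$. For the other $z$, note that $\Re\hat\lambda(z)>0$, so that $\Re\psi>\gamma$, and that $\hat\lambda$ is bounded away from the origin.
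\end{proof}

The next lemma reduces our problem to an estimate of $G$. For a function $Y$ on $[0,t]$ put
\[
[Y]_t=\sup_{0\le s<s'\le t}|Y(s')-Y(s)|\Big(\frac{t}{s'-s}\Big)^{\alpha/8}.
\]

\begin{lemma}\label{lem.invert}
If $D$ satisfies \eqref{eq.D}, then for all $t>0$ and $\delta\in(0,1]$,
\[
\sup_{s\le t}|D(s)|\le C\delta^{\alpha/8}[D]_t+\frac{C}{\delta^2\,t\Lambda(t)}\int_0^t|G(s)|\,ds.
\]
\end{lemma}
\begin{proof}
Let $T=\delta t$, and let $\phi$ be the gamma density with $\hat\phi(z)=(1+Tz)^{-3}$. By concavity, $\Lambda(1/|z|)\ge\Lambda(T)/(1+T|z|)$. So Lemma~\ref{lem.symbol} gives
\[
|\hat\phi(z)/\psi(z)|\le C\Lambda(T)^{-1}(1+T|z|)^{-2}.
\]
Hence $\hat\phi/\psi=\hat w$ for a continuous function $w$ with $w(0)=0$ and
\[
\sup|w|\le\frac{C}{T\Lambda(T)}\le\frac{C}{\delta^2t\Lambda(t)}.
\]
If $m=1$, then $w$ is $C^1$. We have $\phi=mw'+\gamma w+\lambda*w$, and therefore $\phi*D=-w*G$. Moreover, for $s\le t$,
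\[
|D(s)-(\phi*D)(s)|\le\int_0^\infty\phi(u)\,|D(s)-D((s-u)_+)|\,du\le C\delta^{\alpha/8}[D]_t.\qedhere
\]
\end{proof}

The following fact, again in the spirit of \cite{SW}, is needed only for the forced equation.

\begin{lemma}\label{lem.L1}
Let $m=1$, $\alpha<1$ and $\rho=r'$. Then $\rho$ and $\lambda*\rho$ are in $L^1([0,\infty);\R)$.
\end{lemma}
\begin{proof}
The transforms $1/\psi$ and $\hat\lambda/\psi$ are continuous on $\{\Re z\ge0\}$ and are $O((1+|z|)^{-1})$. Their derivatives are $-(1+\hat\lambda')/\psi^2$ and $((z+\gamma)\hat\lambda'-\hat\lambda)/\psi^2$. By Lemma~\ref{lem.symbol} these are $O(|z|^{-1}\Lambda(1/|z|)^{-1})$ at zero and $O(|z|^{-2})$ at infinity. As $\alpha<1$, they lie in $L^p(i\R)$ for some $p\in(1,2]$. By the Hausdorff--Young inequality, $s\rho(s)$ and $s(\lambda*\rho)(s)$ are in $L^{p/(p-1)}$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Asymptotic behaviour of the displacement}
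We can now state our first main result.

\begin{theorem}\label{thm.main}
Suppose that (C1)--(C3) and (R) hold, and that $f=0$. Then for every $p\ge1$,
\begin{equation}\label{eq.close}
\lim_{t\to\infty}\frac{1}{\sigma(t)}\Big\|\sup_{s\le t}|X(s)-X^0(s)|\Big\|_p=0.
\end{equation}
Moreover,
\begin{equation}\label{eq.msd}
\frac1d\,\E|X(t)|^2\sim S(t)\sim\frac{2}{\Gamma(1+\alpha)\Gamma(2-\alpha)}\cdot\frac{t}{\Lambda(t)},\qquad t\to\infty,
\end{equation}
and $X(t\,\cdot)/\sqrt{S(t)}$ converges in law in $C([0,\infty);\R^d)$ to standard fractional Brownian motion with Hurst index $\alpha/2$. All of this remains true if $V$ is sampled from $P$.
\end{theorem}

For $\alpha<1$ we have $\Lambda(t)\sim t\lambda(t)/(1-\alpha)$, so \eqref{eq.msd} is \eqref{eq.intro1}. In this range, stationarity can be replaced by a condition on a single potential, and the approximation becomes almost sure.

\begin{theorem}\label{thm.as}
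Suppose that (C1)--(C3) hold with $\alpha<1$, that $V$ obeys (V1) and (V2), and that $f=0$. Then there is an $\varepsilon>0$ such that, for Lebesgue almost every starting point,
\[
X(t)=X^0(t)+O(t^{\alpha/2-\varepsilon})\quad\text{almost surely}.
\]
In particular, $X(t\,\cdot)/\sqrt{S(t)}$ has the same limit in law as in Theorem~\ref{thm.main}.
\end{theorem}

Both theorems are proved in Section~\ref{sec.proof1}.

\begin{example}
Let $\alpha\in(0,1)$ and $\lambda(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that \eqref{eq.gle} is the fractional Langevin equation. Let $V$ be a smooth periodic potential, shifted uniformly over its period cell. Then
\[
\lim_{t\to\infty}\frac{\E|X(t)|^2}{t^\alpha}=\frac{2d}{\Gamma(1+\alpha)},
\]
however high the barriers of $V$ are. The case $d=1$, $m=1$, $\gamma=0$ is the one simulated in \cite{G09}. For the kernel $k(t)=(1+t)^{-1-\alpha}$ of \cite{AK}, the limit is $2d\sin(\pi\alpha)/\pi$.
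\end{example}

\begin{remark}
Condition (R) also covers smooth quasi--periodic potentials, smooth ergodic Gaussian fields and Poisson sums of smooth bumps. Suppose in addition that, under $P$, the average of $e^{-V}$ over $[0,\ell]^d$ has variance $O(\ell^{-\theta})$. Then (V2) holds almost surely, with a smaller exponent, and Theorem~\ref{thm.as} gives a quenched invariance principle. Indeed, let $c=\E_Pe^{-V(0)}$ and $L=4^j$, and divide $[-L,L]^d$ into cubes $B$ of side $\sqrt L$. By Markov's inequality and the Borel--Cantelli lemma, $\sum_B|\int_B(e^{-V}-c)|=O(L^{d-\theta/8})$ almost surely. Any cube in $[-L,L]^d$ is a union of such cubes up to a set of volume $O(L^{d-1/2})$, to which (V1) applies.
\end{remark}

\section{Long memory in the forced equation}

When $f\neq0$ the particle is out of equilibrium. Nevertheless its leading behaviour is again that of the linear equation, and no averaging property of the potential is needed.

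\begin{theorem}\label{thm.force}
Suppose that (C1)--(C3) hold with $\alpha<1$, and that $V$ obeys (V1). Let $f\in\R^d$. Then there is an $\varepsilon>0$ such that, for Lebesgue almost every starting point,
\[
X(t)=\tfrac12S(t)f+O(t^{\alpha-\varepsilon})\quad\text{almost surely}.
\]
In particular, \eqref{eq.intro2} holds.
\end{theorem}

The proof is given in Section~\ref{sec.proof2}. Under (R), Fubini's theorem and stationarity give \eqref{eq.intro2} for the starting point $0$.

\begin{remark}
The simulations in \cite{GH} also suggest that in a periodic potential the fluctuations about the mean are those of $X^0$ when $f\neq0$. We do not prove this.
\end{remark}

\section{Integrable kernels}

The divergence of the integral in (C3) cannot be dispensed with.

\begin{theorem}\label{thm.short}
Suppose that (C1), (C2) and (R) hold, that $\lambda$ is integrable, and that $f=0$. If $V$ is not almost surely constant, then
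\[
\limsup_{t\to\infty}\frac{\E|X(t)|^2}{\E|X^0(t)|^2}<1.
\]
\end{theorem}

This is proved in Section~\ref{sec.proof3}. Thus, for a kernel in $\RV(-\alpha)$, $\alpha>0$, which obeys (C1) and (C2), and a non--constant potential, the ratio tends to one if and only if $\lambda$ is not integrable.

\begin{example}
The index $\alpha=1$ is critical. The kernel $\lambda(t)=(t+2)^{-1}(\log(t+2))^{-\beta}$, $\beta\ge0$, is log--convex. The potential is invisible for $\beta\le1$, and it slows the particle down for $\beta>1$.
\end{example}

\section{Markovian approximation}\label{sec.markov}

In this section we assume (C1), (C2), (R) and $f=0$. The constants $C$ depend only on $d$, $m$, $\gamma$ and $\lambda$. In particular they do not depend on $V$.

\subsection{The approximating diffusion}
Fix a large integer $n$, and put $J=n^2$, $\lambda_j=\lambda(j/n)$ and $k_j=\lambda_j-\lambda_{j+1}>0$. A \emph{weight} is a vector $a=(a_1,\dots,a_J)$, extended by $a_j=0$ for $j\le0$. A function $a$ on $(0,\infty)$ is identified with the weight $a_j=a(j/n)$. We write
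\[
\langle a,q\rangle=\sum_{j=1}^Jk_ja_jq_j,\qquad a_j'=n(a_j-a_{j-1}),\qquad \cost(a)=\frac1n\sum_{j=1}^J\lambda_ja_j^2.
\]
If $|a|\le1$ and $a$ vanishes beyond $R$, then $\cost(a)\le\Lambda(R)$. The essential use of log--convexity is the following inequality.

\begin{lemma}\label{lem.hardy}
For all weights, $\langle a,a'\rangle\ge0$ and $\langle a,q\rangle^2\le2\langle a,a'\rangle\,\cost(q)$.
\end{lemma}
\begin{proof}
From $\lambda_{j+1}^2\le\lambda_j\lambda_{j+2}$ we get $k_j-k_{j+1}\ge k_j^2/\lambda_j$. Hence
\[
2\langle a,a'\rangle\ge n\sum_jk_j(a_j^2-a_{j-1}^2)\ge n\sum_j(k_j-k_{j+1})a_j^2\ge n\sum_j\frac{k_j^2a_j^2}{\lambda_j},
\]
and the Cauchy--Schwarz inequality applies.
\end{proof}

For $\eta=(\eta_1,\dots,\eta_J)\in(\R^d)^J$ put $\eta(a)=\sum_ja_j\eta_j$. By Lemma~\ref{lem.hardy} there is a Brownian motion $\xi$ in $(\R^d)^J$ such that $\xi(a)$ has covariance $2\langle a,a'\rangle I$ per unit time. Let $B$ be an independent standard Brownian motion in $\R^d$. Consider the diffusion $Z=(x,v,\eta)$ given by
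\begin{equation}\label{eq.lift}
\begin{split}
m\,dv+\gamma\,dx&=(\eta(1)-\nabla V(x))\,dt+\sqrt{2\gamma}\,dB,\\
d\eta(a)&=-\eta(a')\,dt-\langle1,a\rangle\,dx+d\xi(a)\quad\text{for every weight }a.
\end{split}
\end{equation}
Here $dx=v\,dt$ if $m=1$, and $v$ is absent if $m=0$. Initially $x=0$, $v$ is standard normal and $\eta_j$ is normal with mean zero and covariance $k_jI$. These variables, $V$, $B$ and $\xi$ are independent.

Let $(T_sa)_j=\E a_{j-\Pi}$, where $\Pi$ is Poisson with mean $ns$. This is the semigroup generated by $a\mapsto-a'$. Solving the second equation,
\begin{equation}\label{eq.bath}
\eta_t(a)=\bar\eta_t(a)-\int_0^t\langle1,T_{t-s}a\rangle\,dx(s),
\end{equation}
where $\bar\eta$ is a stationary Ornstein--Uhlenbeck process. The coordinates of $\bar\eta(1)$ have autocovariance function
\[
\lambda^{(n)}(s)=\langle1,T_s1\rangle=\E(\lambda_{\Pi+1}-\lambda_{J+1})_+.
\]
So $x$ solves \eqref{eq.main} with $\lambda^{(n)}$ in place of $\lambda$, both in the drift and in the law of the noise.

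We have $\liminf_n\lambda^{(n)}\ge\lambda$ by Fatou's lemma. Also, by concavity,
\[
\int_0^s\lambda^{(n)}(u)\,du\le\E\,\frac1n\sum_{j\le\Pi}\lambda_j\le\E\int_0^{\Pi/n}\lambda(u)\,du\le\int_0^s\lambda(u)\,du.
\]
Hence $\lambda^{(n)}\to\lambda$ in $L^1$ on bounded intervals, and the Gaussian noises converge in law. It follows that $(V,x)$ converges in law to $(V,X)$, and upper bounds on moments pass to the limit by Fatou's lemma. The limit $n\to\infty$ will always be taken first, with all other parameters fixed. For later use we note that
\begin{equation}\label{eq.response}
\int_0^\infty|\langle1,T_sa\rangle|\,ds\le\frac1n\sum_j\lambda_j|a_j|.
\end{equation}

\subsection{Time reversal}
Let $\cH=V(x)+\frac m2|v|^2+\sum_j|\eta_j|^2/(2k_j)$. A star denotes the formal adjoint in $L^2(e^{-\cH}dz)$. Thus $\partial_e^*\Theta=\Theta\,\partial_e\cH-\partial_e\Theta$ for a constant vector $e$ in the state space. We use the gradients
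\[
\partial_a=\sum_jk_ja_j\nabla_{\eta_j},\qquad\cD=\nabla_x-\partial_1,
\]
where $\partial_1$ refers to the constant weight $1$. The $i$th partial derivative of $V$ is written $\nabla_iV$. For an $\R^d$--valued function $\Phi$,
\[
\nabla_x^*\Phi=-e^V\dv_x(e^{-V}\Phi),\quad\nabla_v^*\Phi=v\cdot\Phi-\dv_v\Phi,\quad\partial_a^*\Phi=\eta(a)\cdot\Phi-\partial_a\cdot\Phi.
\]
If $\cL_0$ is the generator of $\bar\eta$, then the generator of $Z$ is
\[
\cL=\begin{cases}
\cL_0-\gamma^{-1}\cD^*\cD,&m=0,\\
\cL_0+v\cdot\cD+(\eta(1)-\nabla V)\cdot\nabla_v-\gamma\nabla_v^*\nabla_v,&m=1.
\end{cases}
\]
Its adjoint $\cL^*$ is obtained by replacing $\cL_0$ by $\cL_0^*$ and $v$ by $-v$. Let $\Sigma$ be the constant diffusion matrix of $Z$. Then $(\cL+\cL^*)u=e^{\cH}\dv(e^{-\cH}\Sigma\nabla u)$.

For fixed $V$, neither $\cL$ nor $\cL^*$ generates an explosive diffusion, and the two diffusions are in duality with respect to $e^{-\cH}dz$. This is classical for compactly supported $V$, and follows in general by localisation. Averaging over $V$ has the usual consequences for the environment seen from the particle (cf.~\cite{PV,KLO}). The process $(V(x(s)+\cdot),v(s),\eta_s)$ is stationary, and $x$ has stationary increments. The reversed process $(Z(t-s))_{s\le t}$, recentred at $x(t)$, is the diffusion with generator $\cL^*$ and the same initial law.

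An \emph{observable} is a function of $(V(x+\cdot),v,\eta)$ which is smooth in $(x,v,\eta)$. In time integrals, observables are evaluated along $Z$. We say that a constant vector $e$ has \emph{cost} at most $K$ if $(e\cdot z)^2\le K\,z\cdot\Sigma z$ for all $z$. By Lemma~\ref{lem.hardy}, each of the $d$ directions in $\partial_a$ has cost at most $\cost(a)$. If $m=0$, each direction in $\cD$ has cost at most $\gamma/2$.

\begin{lemma}[cf.~\cite{LZ}]\label{lem.fb}
Let $e$ have cost at most $K$, let $\Theta$ be a real observable and let $t>0$. There are continuous local martingales $M$ and $\check M$ for the forward and the reversed process respectively, starting at zero, such that
\[
\int_0^s\partial_e^*\Theta=M(s)+\check M(t)-\check M(t-s),\qquad s\le t.
\]
Both have quadratic variation at most $K\int_0^t\Theta^2$ at time $t$.
\end{lemma}
\begin{proof}
We can write $e=\Sigma z_0$ with $z_0\cdot\Sigma z_0\le K$. Let $l(z)=z_0\cdot z$, so that $(\cL+\cL^*)l=-\partial_e\cH$. By It\^o's formula, the Stratonovich integral of $\Theta$ against $l(Z)$ over $[0,s]$ equals
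\[
M(s)+\int_0^s\big(\Theta\,\cL l+\tfrac12\partial_e\Theta\big),
\]
where $M$ has quadratic variation $z_0\cdot\Sigma z_0\int\Theta^2$. Along the reversed path the Stratonovich integral changes sign, and it equals
\[
\check M(t)-\check M(t-s)+\int_0^s\big(\Theta\,\cL^*l+\tfrac12\partial_e\Theta\big).
\]
The sum of the two expressions is zero, which is the claim.
\end{proof}

As a first consequence, no potential can increase the order of the displacement.

\begin{lemma}\label{lem.incr}
For every $T>0$ and all large $n$ we have $\|x(t)\|_p\le C\sqrt p\,\sigma(t)$ for $t\le T$ and $p\ge2$. The same bound holds for $X$ and all $t$.
\end{lemma}
\begin{proof}
Let $t\le1$. If $m=1$, the bound follows because $v(s)$ is standard normal. If $m=0$, then $\cL x=\cL^*x$, so $2x(t)$ is the difference of the forward and backward martingale parts of $x$. These are Brownian motions, and the bound follows again.

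Let $1\le t\le T$ and $a(u)=\min(u/t,1)$. Summation by parts shows that $\langle1,a\rangle\to t^{-1}\int_0^t\lambda(u)\,du$ uniformly in such $t$. The limit is comparable with $\sigma(t)^{-2}$. By \eqref{eq.lift},
\[
\langle1,a\rangle\,x(t)=\eta_0(a)-\eta_t(a)+\xi_t(a)-\int_0^t\eta_s(a')\,ds.
\]
The first three terms are Gaussian, with variance at most $2\langle1,a\rangle$ in each coordinate. Since $\eta(a')_i=\partial_{a'}^*e_i$, Lemma~\ref{lem.fb} writes each coordinate of the last term as a sum of two martingales. Their quadratic variations are at most $t\,\cost(a')\le\Lambda(t+1)/t$. Hence every term has $L^p$ norm at most $C\sqrt p/\sigma(t)$.
\end{proof}

\subsection{Separating the distant memory}
Fix a smooth non--decreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $R\ge4$ define the weights
\[
q(u)=\chi(u-R),\qquad b(u)=\chi(u-1)-\chi(u-2),
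\]
and set
\[
y=\eta(b),\qquad(h,h',h'')=\frac{(\eta(q),\eta(q'),\eta(q''))}{\sqrt{\lambda(R)}},\qquad\cD_R=\nabla_x-\partial_q.
\]
The weights $q,q',q''$ are bounded and vanish on $(0,R]$. So their inner products with any bounded weight are $O(\lambda(R))$. In particular, $y,h,h',h''$ are Gaussian with variances at most $C$.

Let $\Phi$ be an $\R^d$--valued observable which depends on $(v,\eta)$ only through $h$. Put $\Xi=|\Phi|$ if $m=0$. If $m=1$, put
\[
\Xi=\big(1+|\nabla V|+|v|+|y|+|h|+|h'|+|h''|\big)^2\sum_{i\le2,\ j\le4}|\nabla_x^i\nabla_h^j\Phi|.
\]

\begin{lemma}\label{lem.transport}
For large $n$ and every $s>0$,
\[
\int_0^s\cD_R^*\Phi=u(Z(0))-u(Z(s))+\sum_{j\le C}M_j,
\]
where $|u|\le C\Xi$. Each $M_j$ is the terminal value of a continuous local martingale, forward or backward, which starts at zero and has total quadratic variation at most $C\Lambda(R)\int_0^s\Xi^2$.
\end{lemma}
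\begin{proof}
We have $\cD_R^*=\cD^*+\partial_{1-q}^*$ and $\cost(1-q)\le2\Lambda(R)$. If $m=0$, the claim follows from Lemma~\ref{lem.fb} with $u=0$.

Let $m=1$. As in hypocoercivity arguments (cf.~\cite{OP}), we pass from $x$ to $v$ and then from $v$ to $y$. Define $\Psi$ by
\[
\Psi_i=\sum_jv_j\cD_i\Phi_j-\gamma\Phi_i+\cL_0\Phi_i.
\]
Since $\cD^*\Phi=(\nabla V-\eta(1))\cdot\Phi-\cD\cdot\Phi$, we have
\begin{equation}\label{eq.step1}
\cL(v\cdot\Phi)=\nabla_v^*\Psi-\cD^*\Phi.
\end{equation}

Put $\kappa=\langle1,b\rangle=\langle1-q,b\rangle$, which has a positive limit as $n\to\infty$. The function $\Psi$ depends on $\eta$ only through $h$ and $h'$. The weights $b,b'$ and $q,q',q''$ have disjoint supports, so $y$ has zero covariation with $\Psi$. Therefore
\[
\cL(y\cdot\Psi)=-\eta(b')\cdot\Psi-\kappa\,v\cdot\Psi+y\cdot\cL\Psi.
\]
On the other hand,
\[
\partial_{1-q}^*\nabla_v(y\cdot\Psi)=y\cdot(\eta(1-q)\cdot\nabla_v)\Psi-\kappa\dv_v\Psi-y\cdot(\partial_{1-q}\cdot\nabla_v)\Psi.
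\]
Let
\[
\tilde\Psi=\cL\Psi-(\eta(1-q)\cdot\nabla_v)\Psi+(\partial_{1-q}\cdot\nabla_v)\Psi.
\]
As $\eta(1)-\eta(1-q)=\sqrt{\lambda(R)}\,h$, this function depends on $\eta$ only through $h,h',h''$. Hence $y\cdot\tilde\Psi=\partial_b^*\tilde\Psi$, and likewise $\eta(b')\cdot\Psi=\partial_{b'}^*\Psi$. We obtain
\begin{equation}\label{eq.step2}
\cL(y\cdot\Psi)=-\kappa\nabla_v^*\Psi-\partial_{b'}^*\Psi+\partial_b^*\tilde\Psi+\partial_{1-q}^*\nabla_v(y\cdot\Psi).
\end{equation}
With $u=v\cdot\Phi+\kappa^{-1}y\cdot\Psi$, \eqref{eq.step1} and \eqref{eq.step2} give
\[
\cD_R^*\Phi=-\cL u+\partial_{1-q}^*\nabla_vu+\kappa^{-1}\big(\partial_b^*\tilde\Psi-\partial_{b'}^*\Psi\big).
\]
On functions of $(y,h,h')$, the operators $\partial_1$ and $\partial_{1-q}$ and the second order part of $\cL_0$ have bounded constant coefficients. Also $\cL_0h=-h'$ and $\cL_0h'=-h''$. So $\Psi$, $\tilde\Psi$, $u$ and the gradient of $u$ in $(v,y,h,h')$ are all bounded by $C\Xi$. Apply It\^o's formula to the term $\cL u$, and Lemma~\ref{lem.fb} to the other terms.
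\end{proof}

\section{Proofs of Theorems \ref{thm.main} and \ref{thm.as}}\label{sec.proof1}

The noise $N(t)$ has size $\sqrt{t\Lambda(t)}$. We show that $G(t)$ is smaller. For $c>0$ and $\ell\ge1$ put $W=e^{-V}-c$ and
\[
W_\ell(x)=\ell^{-d}\int_{[0,\ell]^d}W(x+z)\,dz.
\]
Let $B_p=\sup_z\|\cV(z)\|_{8p}^8$. Under (R) this is finite, by stationarity under $P$ and the Cauchy--Schwarz inequality.

\begin{proposition}\label{prop.G}
Assume (C1), (C2), (R) and $f=0$. Let $p\ge2$, $R\ge4$, $t\ge R+1$ and $\ell\sqrt{\lambda(R)}\le1$. Then
\[
\sup_{s\le t}\frac{\|G(s)\|_p}{\sqrt{t\Lambda(t)}}\le C\Big(B_p\sqrt{\frac{\Lambda(R)}{\Lambda(t)}}+B_p\,\ell\sqrt{\lambda(R)}+\|e^{V(0)}W_\ell(0)\|_p\Big),
\]
where $C$ may depend on $p$ and $c$, but not on $V$, $R$, $\ell$ or $t$.
\end{proposition}
\begin{proof}
It suffices to prove this for the approximating diffusion. The vector field
\[
A(x)=\ell^{-d}\int_{[0,\ell]^d}\int_0^1z\,W(x+\tau z)\,d\tau\,dz
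\]
satisfies $\dv A=W_\ell-W$. Fix a coordinate $i$, and put
\[
\Phi=e^V\big(We_i+\eta(q)_iA\big),\qquad\Theta=e^V\big(W_\ell\,e_i+\eta(q)_iA\big).
\]
Then
\[
\nabla_x^*\Phi=\nabla_iV+\eta(q)_i\,e^V(W-W_\ell)=\nabla_iV+\partial_q^*(\Phi-\Theta).
\]
In other words,
\begin{equation}\label{eq.key}
\nabla_iV=\cD_R^*\Phi+\partial_q^*\Theta.
\end{equation}
The derivatives of $e^V$ and $W$ up to order two are bounded by $C\cV^3$. Recall that $\eta(q)=\sqrt{\lambda(R)}\,h$, and that the Gaussian variables are independent of the potential under the stationary law. By H\"older's inequality, $\|\Xi\|_p\le CB_p$ and $\|\Theta\|_p\le C\omega$, where
\[
\omega=B_p\,\ell\sqrt{\lambda(R)}+\|e^{V(0)}W_\ell(0)\|_p.
\]
Let $s\le t$. Lemma~\ref{lem.transport}, stationarity and the Burkholder--Davis--Gundy inequality give
\[
\Big\|\int_0^s\cD_R^*\Phi\Big\|_p\le CB_p\sqrt{t\Lambda(R)}.
\]
For the last term of \eqref{eq.key}, write $q=a+\tilde a$ with $a=q\I_{(0,t]}$ and $\tilde a=\I_{(t,\infty)}$. Since $\cost(a)\le\Lambda(t)$, Lemma~\ref{lem.fb} gives $\|\int_0^s\partial_a^*\Theta\|_p\le C\omega\sqrt{t\Lambda(t)}$. Finally,
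\[
\partial_{\tilde a}^*\Theta=\eta(\tilde a)\cdot\Theta-\langle\tilde a,q\rangle\,e^VA_i,\qquad\langle\tilde a,q\rangle=\langle\tilde a,\tilde a\rangle\le\lambda(t)\le\lambda(R).
\]
So $\|\partial_{\tilde a}^*\Theta\|_p\le C\omega\sqrt{\lambda(t)}$. Its integral over $[0,s]$ has norm at most $C\omega t\sqrt{\lambda(t)}\le C\omega\sqrt{t\Lambda(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Potter's bounds,
\begin{equation}\label{eq.potter}
\sigma(s)\le C(s/t)^{\alpha/4}\sigma(t),\qquad0<s\le t,\quad t\ge1.
\end{equation}
Lemma~\ref{lem.incr} applies to the increments of both $X$ and $X^0$. Kolmogorov's continuity theorem therefore gives
\begin{equation}\label{eq.holder}
\big\|[X]_t\big\|_p+\big\|[X^0]_t\big\|_p\le C_p\,\sigma(t),\qquad t\ge1,
\end{equation}
for every $p$, with $C_p$ independent of $V$.

Take $c=\E_Pe^{-V(0)}$. By the ergodic theorem $W_\ell(0)\to0$ in $L^4(P)$, so $\|e^{V(0)}W_\ell(0)\|_2\to0$ as $\ell\to\infty$. In Proposition~\ref{prop.G} let $t\to\infty$, then $R\to\infty$, and then $\ell\to\infty$. Since $\Lambda(t)\to\infty$, we find
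\[
\sup_{s\le t}\|G(s)\|_2=o\big(\sqrt{t\Lambda(t)}\big).
\]
By Lemma~\ref{lem.invert} and \eqref{eq.holder},
\[
\limsup_{t\to\infty}\frac1{\sigma(t)}\Big\|\sup_{s\le t}|D(s)|\Big\|_2\le C\delta^{\alpha/8}
\]
for every $\delta$. This is \eqref{eq.close} for $p=2$. The other values of $p$ follow by interpolation with \eqref{eq.holder}. Since $dP/dQ$ has all moments, \eqref{eq.close} also holds under $P$.

It remains to consider $X^0$. We have $\hat S(z)=2/(z^2\psi(z))$, and $\psi(z)\sim\Gamma(2-\alpha)\Lambda(1/z)$ as $z\downarrow0$. Since $S\ge0$, Karamata's Tauberian theorem gives
\[
\int_0^tS(s)\,ds\sim\frac{2\,t\,\sigma(t)^2}{\Gamma(2+\alpha)\Gamma(2-\alpha)}.
\]
By \eqref{eq.holder}, the functions $\tau\mapsto S(t\tau)/\sigma(t)^2$ are equicontinuous on bounded intervals. Their primitives converge, so the functions converge to the derivative of the limit. Together with \eqref{eq.close}, this proves \eqref{eq.msd}.

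The process $X^0$ is Gaussian with independent coordinates, stationary increments and variance function $S\in\RV(\alpha)$. Hence the finite--dimensional distributions of $X^0(t\,\cdot)/\sqrt{S(t)}$ converge to those of fractional Brownian motion with index $\alpha/2$. Tightness follows from \eqref{eq.holder}, and \eqref{eq.close} transfers the limit to $X$.
\end{proof}

Deterministic potentials are reduced to stationary ones as follows. Let $V$ obey (V1), and let $\zeta:\R^d\to[0,1]$ be smooth, equal to one on $[-1,1]^d$ and supported in $[-2,2]^d$. Given $c>0$ and $L\ge1$, define the $6L$--periodic potential $V_L$ by
\begin{equation}\label{eq.per}
e^{-V_L(x)}=c+\zeta(x/L)\big(e^{-V(x)}-c\big),\qquad x\in[-3L,3L]^d.
\end{equation}
If $U$ is uniform on the period cell, then $V_L(U+\cdot)$ satisfies (R). Suppose that $L$ is a fixed positive power of $t$. Then the function $\cV$ belonging to $V_L$ is bounded by $t^{o(1)}$, and under $Q$ the density of $U$ is at least $t^{-C}$ for large $t$. Fix a unit cube $I\subset\R^d$. For $U=x_0\in I$ and large $t$, the solution coincides with the one in the potential $V$ started at $x_0$, until $|X|$ reaches $L/2$.

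\begin{proof}[Proof of Theorem~\ref{thm.as}]
Take $c$ from (V2). For a small $\varepsilon_0>0$ let
\[
L=t^{\alpha/2+\varepsilon_0},\qquad\ell=t^{\alpha/2-2\varepsilon_0},\qquad R=t^{1-\varepsilon_0},
\]
and apply Proposition~\ref{prop.G} to $V_L(U+\cdot)$. For large $t$ we have $B_p=t^{o(1)}$, $\ell\sqrt{\lambda(R)}\le t^{-\varepsilon_0}$ and $\Lambda(R)/\Lambda(t)=t^{-\varepsilon_0(1-\alpha)+o(1)}$. The function $\zeta(\cdot/L)$ varies by $O(\ell/L)$ on a cube of side $\ell$. So if $\varepsilon_0$ is small enough, (V2) gives
\[
\sup|W_\ell|\le CL^{d-\theta}\ell^{-d}+t^{o(1)}\ell/L\le t^{-\varepsilon_0}.
\]
Hence $\sup_{s\le t}\|G(s)\|_p\le C_pt^{-\varepsilon_1}\sqrt{t\Lambda(t)}$, where $\varepsilon_1>0$ does not depend on $p$. Apply Lemma~\ref{lem.invert} with $\delta=t^{-\varepsilon_1/3}$, and \eqref{eq.holder}. For some $\varepsilon>0$ and all $p$ we get
\[
\Big\|\sup_{s\le t}|D(s)|\Big\|_p\le C_pt^{\alpha/2-2\varepsilon},\qquad\Big\|\sup_{s\le t}|X(s)|\Big\|_p\le C_p\sigma(t).
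\]
So the probability that $\sup_{s\le t}|D(s)|>t^{\alpha/2-\varepsilon}$ or $\sup_{s\le t}|X(s)|\ge L/2$ decays faster than any power of $t$. This remains true if $U$ is uniform on $I$, since that multiplies probabilities by at most $t^C$. It is therefore true for the original potential with a uniform starting point in $I$. The Borel--Cantelli lemma along $t=2^j$ and Fubini's theorem complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm.force}}\label{sec.proof2}

Fix a unit cube $I$ and a large $t$. We use the potential \eqref{eq.per} with $c=1$ and $L=t^2$, and write $V$ for $V_L(U+\cdot)$ until the last step. Let $\PP$ be the law of the unforced diffusion \eqref{eq.lift}.

\emph{Step 1: the force as an initial condition.} Let $\PP'$ be the law obtained by making $U$ uniform on $I$ and by adding $k_jf/\lambda(2t)$ to the initial value of $\eta_j$ for every $j>2tn$. The dynamics are unchanged. The shift adds
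\begin{equation}\label{eq.shift}
f\,\langle T_sa,\I_{(2t,\infty)}\rangle/\lambda(2t)
\end{equation}
to $\bar\eta_s(a)$ in \eqref{eq.bath}. This is at most $|f|\sup|a|$ in norm. For $a=1$ it is a force $f^{(n)}(s)$, which tends to $f$ uniformly on $[0,t]$. So under $\PP'$ the path $x$ converges in law on $[0,t]$ to the solution of the forced equation.

By the formula for the density of a shifted Gaussian vector,
\[
\E\Big(\frac{d\PP'}{d\PP}\Big)^2\le e^H,\qquad H:=C\log t+\frac{|f|^2}{\lambda(2t)}\le C\sigma(t)^2,
\]
where the last inequality uses $\alpha<1$. This has two consequences. First, $\PP'(E)^2\le e^H\PP(E)$ for every event $E$. Lemma~\ref{lem.incr} gives Gaussian tails under $\PP$, and so
\begin{equation}\label{eq.incr2}
\|x(s')-x(s)\|_{L^p(\PP')}\le C_p\,\sigma(t)\,\sigma(s'-s),\qquad s<s'\le t.
\end{equation}
Second, the relative entropy of $\PP'$ with respect to $\PP$ is at most $H$. Let $M$ be one of the variables in Lemma~\ref{lem.transport}, with quadratic variation $\langle M\rangle$. Since $\E\exp(\theta|M|-\theta^2\langle M\rangle/2)\le2$ for $\theta>0$, the entropy inequality gives $\theta\,\E'|M|\le H+\log2+\theta^2\E'\langle M\rangle/2$. Optimising in $\theta$,
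\begin{equation}\label{eq.entropy}
\E'|M|\le C\sigma(t)\sqrt{\E'\langle M\rangle}.
\end{equation}

\emph{Step 2: crude moment bounds.} Let $R=t^{(1-\alpha)/12}$. We claim that if $m=1$, then for $s\le t$ and large $n$,
\begin{equation}\label{eq.crude}
\big\||v|+|y|+|h|+|h'|+|h''|\big\|_{L^4(\PP')}\le Rt^{o(1)}\quad\text{at time }s.
\end{equation}
The equations for $(v,\eta)$ are linear, with input $-\nabla V(x)$. Let $(v^0,\eta^0)$ be their stationary Gaussian solution, without input or shift. Then
\[
\tilde v:=v-v^0=\rho^{(n)}*\big(f^{(n)}-\nabla V(x)\big),
\]
where $\rho^{(n)}$ is the function of Lemma~\ref{lem.L1} for the kernel $\lambda^{(n)}$. On $[0,t]$, $\rho^{(n)}\to\rho$ uniformly and $\lambda^{(n)}\to\lambda$ in $L^1$. So Lemma~\ref{lem.L1} shows that $|\tilde v|+|\lambda^{(n)}*\tilde v|\le t^{o(1)}$ on $[0,t]$ for large $n$.

By \eqref{eq.bath}, $\eta_s(a)-\eta^0_s(a)$ is \eqref{eq.shift} minus the convolution of $\langle1,T_\cdot a\rangle$ with $\tilde v$. For $a\in\{b,q',q'',1-q\}$ this convolution is at most $\Lambda(R)t^{o(1)}$, by \eqref{eq.response}. The same bound holds for $a=q$, because $\langle1,T_sq\rangle=\lambda^{(n)}(s)-\langle1,T_s(1-q)\rangle$. Since $\Lambda(R)/\sqrt{\lambda(R)}\le CR$, we obtain \eqref{eq.crude}.

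\emph{Step 3: the force from the distant memory is small.} We apply Lemma~\ref{lem.transport} to the fields
\[
\Phi=e_i\qquad\text{and}\qquad\Phi_0=\frac{e^Vh}{\sqrt{1+|h|^2}}.
\]
The identity in that lemma also holds under $\PP'$, by absolute continuity. For either field, $\|\Xi\|_{L^2(\PP')}\le R^2t^{o(1)}$ at all times in $[0,t]$. This is immediate if $m=0$, and follows from \eqref{eq.crude} if $m=1$. By \eqref{eq.entropy}, either field satisfies
\begin{equation}\label{eq.small}
\E'\Big|\int_0^s\cD_R^*\Phi\Big|\le t^{o(1)}R^2\sigma(t)\sqrt{t\Lambda(R)}\le t^{1-(1-\alpha)/4+o(1)},\qquad s\le t.
\end{equation}
Now $\nabla_x^*\Phi_0=0$. Also $|h|^2/\sqrt{1+|h|^2}\ge|h|-1$, the divergence of $h/\sqrt{1+|h|^2}$ is at most $d$, and $\langle q,q\rangle\le\lambda(R)$. Therefore
\begin{equation}\label{eq.key2}
-\cD_R^*\Phi_0=\partial_q^*\Phi_0\ge e^V\Big(|\eta(q)|-(d+1)\sqrt{\lambda(R)}\Big).
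\end{equation}
Since $e^{|V|}\le t^{o(1)}$, \eqref{eq.small} and \eqref{eq.key2} give
\[
\E'\int_0^t|\eta_s(q)|\,ds\le t^{1+o(1)}\Big(t^{-(1-\alpha)/4}+\sqrt{\lambda(R)}\Big).
\]
Finally, $\nabla_iV=\cD_R^*e_i+\eta(q)_i$. Using \eqref{eq.small} once more and letting $n\to\infty$, we find $\varepsilon_1>0$ such that the forced solution obeys
\begin{equation}\label{eq.Gforce}
\sup_{s\le t}\E'|G(s)|\le Ct^{1-\varepsilon_1}.
\end{equation}

\emph{Step 4: conclusion.} The bound \eqref{eq.incr2} passes to $X$, and it holds for $X^0$ too, this being the case $V=0$. By \eqref{eq.potter} and Kolmogorov's theorem, $\E'[X]_t+\E'[X^0]_t\le C\sigma(t)^2$. Lemma~\ref{lem.invert} with $\delta=t^{-\varepsilon_1/3}$, together with \eqref{eq.Gforce}, gives
\[
\E'\sup_{s\le t}|D(s)|\le Ct^{\alpha-2\varepsilon}
\]
for some $\varepsilon\in(0,\alpha/4)$. The probability that $|X|$ reaches $L/2$ before time $t$ is $O(1/t)$. Hence, for the original potential and a uniform starting point in $I$, the probability that $\sup_{s\le t}|D(s)|>t^{\alpha-\varepsilon}$ is $O(t^{-\varepsilon})$. The Borel--Cantelli lemma along $t=2^j$ shows that $D(t)=O(t^{\alpha-\varepsilon})$ almost surely.

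By \eqref{eq.free}, \eqref{eq.holder} and the same lemma, $X^0(t)=\frac12S(t)f+O(t^{3\alpha/4})$ almost surely. Fubini's theorem gives the statement for almost every starting point, and \eqref{eq.msd} gives \eqref{eq.intro2}.\qed

\section{Proof of Theorem \ref{thm.short}}\label{sec.proof3}

Let $\gamma_\infty=\gamma+\int_0^\infty\lambda(s)\,ds$. By Lemma~\ref{lem.incr}, the increments of $X$ over a time $s$ have $L^2$ norm at most $C\sqrt s$. By dominated convergence,
\[
\big\|\gamma X(t)+(\lambda*X)(t)-\gamma_\infty X(t)\big\|_2\le C\int_0^\infty\lambda(s)\sqrt{\min(s,t)}\,ds=o(\sqrt t).
\]
The term $m(X'(t)-v_0)$ is bounded in $L^2$. So \eqref{eq.main} gives
\begin{equation}\label{eq.balance}
\|\gamma_\infty X(t)+G(t)-N(t)\|_2=o(\sqrt t),\qquad\E|N(t)|^2\sim2d\gamma_\infty t.
\end{equation}

We claim that $\E[X(t)\cdot G(t)]=0$, and that $\|G(t)\|_2\ge C^{-1}\sqrt t$ for $t\ge1$. Here $C$ may depend on the law of $V$. It suffices to prove both claims for the approximating diffusion, uniformly in $n$, since all moments of $x(t)$ and $G(t)$ are bounded as $n\to\infty$.

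The first claim is the parity argument of \cite{DFGW}. Replacing $\cL_0$ by $\cL_0^*$ replaces $T_s$ by its adjoint for $\langle\cdot,\cdot\rangle$, and this does not change $\lambda^{(n)}$. So the reversed path, in the recentred potential, solves the same equation \eqref{eq.main} in law. Reversal changes the sign of $x(t)$ and preserves $G(t)$, which proves the claim.

For the second claim, choose $i$ such that $g=\nabla_iV$ does not vanish almost surely. If $m=0$, put $u=g$, so that $\cL u=-\gamma^{-1}\cD^*\nabla g$. If $m=1$, put $u=g+\kappa^{-1}y\cdot\nabla g$, so that
\[
\kappa\,\cL u=\partial_b^*\big((\nabla^2g)v\big)-\partial_{b'}^*\nabla g.
\]
In both cases $\E[ug]=\|g\|_2^2$, and all the directions involved have bounded cost. It\^o's formula and Lemma~\ref{lem.fb} give
\[
u(Z(s))-u(Z(0))=M(s)+\check M(t)-\check M(t-s),\qquad s\le t,
\]
with square integrable forward and backward martingales, and $\|M(t)\|_2\le C\sqrt t$. The variable $g(x(s))$ is orthogonal to $\check M(t)-\check M(t-s)$ and to $M(t)-M(s)$. Multiply by it, take expectations and integrate over $s$. We get
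\[
t\,\|g\|_2^2=\E\big[(u(Z(0))+M(t))\,G_i(t)\big]\le C\sqrt t\,\|G(t)\|_2,\qquad t\ge1,
\]
which is the second claim.

By \eqref{eq.balance} and the two claims,
\[
\gamma_\infty^2\,\E|X(t)|^2=2d\gamma_\infty t-\E|G(t)|^2+o(t)\le(2d\gamma_\infty-C^{-2})\,t+o(t).
\]
For $V=0$, \eqref{eq.balance} gives $\gamma_\infty^2\,\E|X^0(t)|^2\sim2d\gamma_\infty t$. The theorem follows.\qed

\end{document}
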